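\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\V{\bigvee}
\newcommand\lcc{\mathcal L^{\vee}}
\newcommand\Mod{\textrm{-}\mathsf{Mod}}
\newcommand\Sh{\textrm{-}\mathsf{Sh}}
\newcommand\E{\mathsf{E}}
\newcommand\I{\mathsf{I}}
\newcommand\bd{\mathbf{d}}
\newcommand\br{\mathbf{r}}
\newcommand\dom{\operatorname{dom}}
\newcommand\im{\operatorname{im}}
\newcommand\ident{\operatorname{id}}

\begin{document}

\title[Morita equivalence via partial automorphisms]{Morita equivalence of pseudogroups via partial automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

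\begin{abstract}
Lawson and Resende proved that two pseudogroups have equivalent categories of modules exactly when they admit an equivalence bimodule, and exactly when they have a joint sup-enlargement. We give a short proof that uses only elementary inverse semigroup theory. The enlargement is the pseudogroup of partial automorphisms of a single module, the bimodule is a corner of the enlargement, and the equivalence of categories is a Hom functor. We also obtain the comparison with localic \'etale groupoids directly.
\end{abstract}

\keywords{Inverse semigroups, pseudogroups, Morita equivalence, enlargements, \'etale groupoids}

\maketitle

\tableofcontents

\section{Introduction}

A pseudogroup is an inverse semigroup in which compatible elements can be joined and products respect these joins. The model to keep in mind is the set of partial homeomorphisms of a space. Lawson and Resende \cite{LR} attach a category of modules to each pseudogroup, and call two pseudogroups Morita equivalent when these categories are equivalent. The aim of this paper is to give direct proofs of their three characterizations of this relation, which we number as they do. The first involves the inverse quantal frame $\lcc(S)$ and the localic \'etale groupoid $\mathsf G(S)$ of a pseudogroup $S$.

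\begin{maintheorem}\label{A}
For pseudogroups $S$ and $T$, Morita equivalence of any one of the following pairs implies that of the other two:
\begin{enumerate}
\item the pseudogroups $S$ and $T$;
\item the inverse quantal frames $\lcc(S)$ and $\lcc(T)$;
\item the localic \'etale groupoids $\mathsf G(S)$ and $\mathsf G(T)$.
\end{enumerate}
\end{maintheorem}

The central result is the analogue of Morita's theorem for rings.

\begin{maintheorem}\label{B}
Two pseudogroups $S$ and $T$ are Morita equivalent precisely when an $(S,T)$-equivalence bimodule exists.
\end{maintheorem}

The last places both pseudogroups inside a larger one.

\begin{maintheorem}\label{C}
Two pseudogroups $S$ and $T$ admit an $(S,T)$-equivalence bimodule precisely when they have a joint sup-enlargement.
\end{maintheorem}

In \cite{LR}, modules are first translated into sheaves on quantales, by means of presentations of quantale modules. Theorem~\ref{B} is then deduced, after a second translation, from the theorem of Quijano and Resende on biprincipal bisheaves \cite{QR}. That theorem rests in turn on Hilbert modules over quantales and on the Morita theory of localic groupoids. Theorem~\ref{C} is obtained by checking the pseudogroup axioms for a set of $2\times2$ matrices.

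We need none of these steps. Theorems~\ref{B} and~\ref{C} are proved together, by the cycle
\[
\text{Morita equivalence}\ \Longrightarrow\ \text{enlargement}\ \Longrightarrow\ \text{bimodule}\ \Longrightarrow\ \text{Morita equivalence}.
\]
The partial automorphisms of a module form a pseudogroup, which is visibly preserved by equivalences of categories. For the regular module $L_S$ this pseudogroup is $S$. Given an equivalence $F$, the partial automorphisms of the sum of $L_S$ and $F(L_T)$ therefore form a pseudogroup having $S$ and $T$ as corners, and this is the enlargement. Its off-diagonal corner is the bimodule. Finally, a bimodule gives a Hom functor, whose invertibility comes down to the one-line identity \eqref{eq:key}. Theorem~\ref{A} plays no part in this cycle and is proved separately in Section~\ref{sec:groupoids}, the only section in which locales or quantales occur.

The closest precedent is the Morita theory of inverse semigroups without joins. Steinberg \cite{Steinberg} introduced the biaction axioms and the passage from an enlargement to a bimodule. Funk, Lawson and Steinberg \cite{FLS} built a bimodule out of the isomorphisms between representable presheaves provided by an equivalence of toposes. They recognize the representables as the indecomposable projectives. This fails in the presence of joins, and Lemma~\ref{lem:cover} takes its place. Recovering partial symmetries from the subobjects of a generating object is a familiar idea in the theory of \'etendues \cite{KM,LS,Funk}, and we claim no novelty for the representation of $S$ in Lemma~\ref{lem:WP}; representations of abstract pseudogroups are also the subject of \cite{Wrigley}. The Hom functor is modelled on ring theory \cite{AF}, and our enlargement, like that of \cite{LR}, is an analogue of the linking algebra of \cite{BGR}. What is offered here is the proof, not the theorems.

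\section{Background}

Our reference for inverse semigroups is \cite{Lawson}. We write $\E(S)$ for the idempotents of an inverse semigroup $S$, and put $\bd(s)=s^{-1}s$ and $\br(s)=ss^{-1}$. The natural partial order is $\le$, and $s^\downarrow=\{a\colon a\le s\}$. Elements $a,b$ are \emph{left compatible} if $a^{-1}b$ is idempotent, or equivalently $\br(a)b=\br(b)a$. They are \emph{right compatible} if $ab^{-1}$ is idempotent, or equivalently $a\bd(b)=b\bd(a)$. They are \emph{compatible} if both conditions hold. The same words apply to subsets and families, pairwise.

\begin{definition*}
A \emph{pseudogroup} is an inverse semigroup in which all compatible subsets, the empty one included, have joins, and in which multiplication on either side preserves these joins.
\end{definition*}

A pseudogroup has a zero $0$ and an identity $1=\V\E(S)$. Joins of idempotents are idempotent, and inversion, $\bd$ and $\br$ preserve compatible joins \cite[\S1.4]{Lawson}. For $A\subseteq S$, the set of joins of compatible subsets of $A$ is written $A^\vee$.

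We shall use the Wagner--Preston theorem \cite[\S1.5]{Lawson} in the following form. The bijections
\[
\rho_s\colon S\bd(s)\to S\br(s),\qquad \rho_s(a)=as^{-1},
\]
define an embedding $s\mapsto\rho_s$ of $S$ in the inverse monoid of all partial bijections of the set $S$.

From now on $S$ and $T$ are pseudogroups.

\section{Pseudogroup modules}

In this section we restate the module axioms as a gluing property, and then construct the modules that will be needed later.

\subsection{Supported actions}

A \emph{supported action} of $S$ is a set $M$ with a left action of $S$ and a map $p\colon M\to\E(S)$, the \emph{support}, such that
\[
p(m)m=m\quad\text{and}\quad p(sm)=sp(m)s^{-1}.
\]
An example is $S$ itself, with left multiplication and support $\br$. A \emph{homomorphism} is an equivariant map that preserves supports.

Put $m\le n$ if $m=p(m)n$, or equivalently if $m=en$ for some idempotent $e$. This is a partial order, and both $p$ and the action of each $s$ are monotone \cite[Prop.~3.2]{Steinberg}. Comparable elements with the same support are equal, and $S$-invariant subsets are order-ideals. We call $m,n$ \emph{left compatible} if $p(m)n=p(n)m$. Any subset with an upper bound is left compatible. Homomorphisms preserve the order and left compatibility, and injective homomorphisms also reflect them.

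\subsection{Modules and Morita equivalence}

\begin{definition*}[\cite{LR}]
An \emph{$S$-module} is a supported action $M$ in which every left compatible family $(m_i)$ has a join, and
\[
s\bigl(\V m_i\bigr)=\V sm_i,\qquad \bigl(\V s_i\bigr)m=\V s_im
\]
for all such families, all compatible families $(s_i)$ in $S$, and all $s\in S$, $m\in M$. The category $S\Mod$ consists of the modules and the homomorphisms that preserve left compatible joins. We say that $S$ and $T$ are \emph{Morita equivalent} if $S\Mod$ and $T\Mod$ are equivalent.
\end{definition*}

By a \emph{gluing} of a family $(m_i)$ we mean an upper bound whose support is $\V p(m_i)$.

\begin{lemma}\label{lem:glue}
A supported action is a module if and only if each left compatible family has exactly one gluing. The gluing is then the join. Consequently, every homomorphism between modules preserves left compatible joins.
\end{lemma}

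\begin{proof}
Let $(m_i)$ be left compatible and put $e=\V p(m_i)$. In a module, every upper bound $n$ satisfies $en=\V p(m_i)n=\V m_i$. Taking $n=\V m_i$ shows that the join has support $e$. Taking for $n$ any gluing shows that it equals the join.

Conversely, suppose that gluings exist and are unique, and let $m$ be the gluing of $(m_i)$. If $n$ is an upper bound then $en$ is a gluing, so $m=en\le n$. Thus $m$ is the join. The two distributive laws hold because $sm$ is a gluing of $(sm_i)$, and $(\V s_i)n$ is a gluing of $(s_in)$ for every $n$. For the latter, note that $p(sn)=\br(sp(n))$.

The last claim holds because homomorphisms preserve gluings.
\end{proof}

A \emph{submodule} is an invariant subset closed under left compatible joins. By the lemma, an injective homomorphism of modules is an isomorphism onto a submodule. If $N$ is an invariant subset of a module, the set $\overline N$ of joins of left compatible subsets of $N$ is the submodule generated by $N$. Since a submodule $K$ is an order-ideal, we have
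\begin{equation}\label{eq:meet}
K\cap\overline N=\overline{K\cap N}.
\end{equation}

\begin{lemma}\label{lem:extend}
Let $N$ be an invariant subset of a module. Every homomorphism $\varphi$ from $N$ to a module extends uniquely to $\overline N$. Hence an isomorphism $N\to N'$ between invariant subsets of modules extends uniquely to an isomorphism $\overline N\to\overline{N'}$.
\end{lemma}

\begin{proof}
Each $m\in\overline N$ is the join of $N_m=\{n\in N\colon n\le m\}$, so the only candidate is $\overline\varphi(m)=\V\varphi(N_m)$. This map extends $\varphi$, and it preserves supports by Lemma~\ref{lem:glue}. From $sN_m\subseteq N_{sm}$ we get $s\overline\varphi(m)\le\overline\varphi(sm)$. The two sides have the same support, so they are equal.
\end{proof}

\begin{lemma}\label{lem:sum}
Any two modules $M$ and $N$ embed in a module $W$ that their images generate.
\end{lemma}

\begin{proof}
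Let $W=\{(m,n)\in M\times N\colon p(m)p(n)=0\}$. This is a supported action, with the componentwise action and support $p(m)\vee p(n)$. Take a left compatible family $(m_i,n_i)$ with supports $e_i$, so that $e_jm_i=e_im_j$ and $e_jn_i=e_in_j$. Multiplying the first equation by $p(m_i)p(m_j)$ shows that $(m_i)$ is left compatible, and likewise so is $(n_i)$. Moreover
\[
p(m_i)p(n_j)=e_jp(m_i)p(n_j)=e_ip(m_j)p(n_j)=0.
\]
Thus $(\V m_i,\V n_i)\in W$. It is a gluing, because $e_i\V_j m_j=\V_j e_jm_i=m_i$, and similarly in the second component. Any gluing $(m,n)$ has $m=\V e_im=\V m_i$ and $n=\V n_i$, so $W$ is a module. The embeddings are $m\mapsto(m,0)$ and $n\mapsto(0,n)$, where $0$ is the empty join, and $(m,n)=(m,0)\vee(0,n)$.
\end{proof}

\subsection{The regular module}

The action of $S$ on itself need not be a module, since a left compatible subset need not be compatible. We complete it in the manner of Schein \cite{Schein}.

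\begin{lemma}\label{lem:L}
There is a module $L=L_S$ that contains $S$ as an invariant subset and satisfies $\overline S=L$.
\end{lemma}

\begin{proof}
Let $L$ consist of the left compatible order-ideals of $S$ that are closed under compatible joins. For $A\in L$, the set
\[
sA=\{b\in\br(s)S\colon s^{-1}b\in A\}
\]
is an order-ideal closed under compatible joins. It is left compatible because $(sa)^{-1}(sb)\le a^{-1}b$. With $p(A)=\V_{a\in A}\br(a)$, we obtain a supported action.

Let $(A_i)$ be a left compatible family. Put $e_i=p(A_i)$, $e=\V e_i$ and
\[
A=\{a\in eS\colon e_ia\in A_i\text{ for all }i\}.
\]
This is an order-ideal closed under compatible joins. For $a,b\in A$ the element $a^{-1}b=\V(e_ia)^{-1}(e_ib)$ is idempotent, so $A\in L$. Since $e_jA_i=e_iA_j\subseteq A_j$, we have $A_i\subseteq A$. Hence $e_iA=A_i$ and $p(A)=e$, so $A$ is a gluing. Any gluing $B$ is contained in $A$ by the definition of $A$. It also contains each $a\in A$, because $a=\V e_ia$ and $e_ia\in A_i\subseteq B$. Thus $L$ is a module.

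The map $s\mapsto s^\downarrow$ is an injective homomorphism, along which we identify $S$ with a subset of $L$. If $a\in A\in L$ then $\br(a)A=a^\downarrow$, by left compatibility. So $A$ is the gluing of the elements $a^\downarrow$ with $a\in A$.
\end{proof}

\begin{remark}
The completion in \cite[\S3.3]{LR}, which we do not use, admits all left compatible order-ideals. Closure under compatible joins is needed to make gluings unique. In the Boolean algebra $S=\{0,a,b,1\}$, both $S$ and $\{0,a,b\}$ would otherwise be gluings of $a^\downarrow$ and $b^\downarrow$.
\end{remark}

The construction of $L$ can now be forgotten. The join in $S$ of a compatible subset is a gluing, and so is also its join in $L$. For $e\in\E(S)$ put $L_e=\overline{Se}$.

\begin{lemma}\label{lem:yoneda}
\leavevmode
\begin{enumerate}
\item We have $L_e\cap S=Se$, and every submodule of $L$ is of the form $L_e$.
\item If $m$ is an element of a module $M$ and $p(m)=e$, there is exactly one homomorphism $L_e\to M$ with $e\mapsto m$.
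\item The monomorphisms of $S\Mod$ are the injective homomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element of $L_e\cap S$ is a join in $S$ of elements of $Se$, and so lies in $Se$. Given a submodule $K$, put $e=\V(K\cap\E(S))\in K$. If $s\in K\cap S$ then $s^{-1}s\in K$, whence $s\in Se$. Thus $K\cap S=Se$, and $K=L_e$ by \eqref{eq:meet}.

(2) Apply Lemma~\ref{lem:extend} to the homomorphism $Se\to M$, $s\mapsto sm$.

(3) If $h(m)=h(n)$ then $m$ and $n$ have the same support $e$. The two homomorphisms out of $L_e$ given by (2) have the same composite with $h$. If $h$ is a monomorphism they coincide, so $m=n$. The converse is clear.
\end{proof}

\section{Groupoids and quantales}\label{sec:groupoids}

This section proves Theorem~\ref{A}. The later sections do not depend on it.

\subsection{Background on \'etale groupoids}

The order-ideals of $S$ that are closed under compatible joins form an inverse quantal frame $\lcc(S)$, which is the quantale of opens of a localic \'etale groupoid $G=\mathsf G(S)$ \cite{Resende2007}. Write $G_0,G_1,G_2$ for its locales of objects, arrows and composable pairs. Write $d,r,u,\mu$ for domain, range, unit and multiplication, and $\pi_1,\pi_2$ for the projections of $G_2$, with the convention $d\pi_1=r\pi_2$. Identifying $s$ with the open $s^\downarrow$, the construction gives the following.
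\begin{description}
\item[\rm(G1)] $S$ is a downward closed basis of opens of $G_1$.
\item[\rm(G2)] The frame of $G_0$ is $\E(S)$, and $u$ identifies each $e\in\E(S)$ with the open $e$ of $G_1$. The maps $d$ and $r$ carry $s$ isomorphically onto $\bd(s)$ and $\br(s)$.
\item[\rm(G3)] The image under $\mu$ of $s\times t=\pi_1^{-1}(s)\wedge\pi_2^{-1}(t)$ is $st$.
\end{description}

The \emph{classifying topos} $\mathsf BG$ is the category of local homeomorphisms over $G_0$ equipped with an action of $G$. As in \cite{LR}, \'etale groupoids are \emph{Morita equivalent} if their classifying toposes are equivalent, and inverse quantal frames $Q$ are \emph{Morita equivalent} if their categories of sheaves $Q\Sh$ are equivalent. By \cite[Th.~3.33]{Resende2012}, the category of sheaves on the quantale of opens of an \'etale groupoid $G$ is isomorphic to $\mathsf BG$. So (2) and (3) of Theorem~\ref{A} are equivalent; this step is the same as in \cite{LR}. It remains to bring in (1).

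\subsection{Modules as equivariant sheaves}

The dictionary between presheaves and supported actions used below is the usual one; see \cite{LS,FS}.

\begin{proposition}
The categories $S\Mod$ and $\mathsf B\mathsf G(S)$ are equivalent.
\end{proposition}

\begin{proof}
Local homeomorphisms over a locale are equivalent to sheaves on it, with pullback corresponding to inverse image \cite[\S C1.3]{Elephant}. An object of $\mathsf BG$ is thus a sheaf $F$ on $\E(S)$ together with a morphism $\alpha\colon d^*F\to r^*F$ such that $u^*\alpha=\ident$ and $\mu^*\alpha=\pi_1^*\alpha\circ\pi_2^*\alpha$. By (G1) and (G2), to give $\alpha$ is to give maps
\[
\alpha_s\colon F(\bd(s))\to F(\br(s))\qquad(s\in S)
\]
that commute with restriction along every $s'\le s$.

The opens $s\times t$ with $\bd(s)=\br(t)$ cover $G_2$, since $s\times t=s\br(t)\times\bd(s)t$ for arbitrary $s,t$. On such an open, $\pi_1$ and $\pi_2$ are pullbacks of isomorphisms, and so are isomorphisms onto $s$ and $t$. In particular these opens form a basis. By (G3) and $d\mu=d\pi_2$, the map $\mu$ carries such an open isomorphically onto $st$. The two conditions on $\alpha$ therefore read
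\begin{equation}\label{eq:cocycle}
\alpha_e=\ident\ \text{ for }e\in\E(S),\qquad \alpha_{st}=\alpha_s\alpha_t\ \text{ when }\bd(s)=\br(t).
\end{equation}

Presheaves $F$ with such maps $\alpha_s$ are the same as supported actions. Given a supported action, put $F(e)=p^{-1}(e)$, restrict by multiplying by idempotents, and let $\alpha_s$ be multiplication by $s$. Given $(F,\alpha)$, put $M=\bigsqcup_eF(e)$, with support $e$ on $F(e)$, and define
\[
sm=\alpha_{sp(m)}\bigl(m|_{\bd(s)p(m)}\bigr).
\]
The support axioms are immediate. With $t'=tp(m)$, compatibility with restriction and \eqref{eq:cocycle} give
\[
s(tm)=\alpha_{s\br(t')}\alpha_{\bd(s)t'}\bigl(m|_{\bd(st')}\bigr)=\alpha_{st'}\bigl(m|_{\bd(st')}\bigr)=(st)m.
\]
These constructions are mutually inverse, and natural transformations commuting with the $\alpha_s$ correspond to homomorphisms. Matching families correspond to left compatible families, and their amalgamations to gluings. By Lemma~\ref{lem:glue}, $F$ is a sheaf exactly when $M$ is a module.
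\end{proof}

This gives the equivalence of (1) and (3), and completes the proof of Theorem~\ref{A}.

\section{Bimodules}

We now show that an equivalence bimodule induces an equivalence of module categories.

\subsection{Background on biactions}

An \emph{$(S,T)$-biaction} is a set $X$ with a left action of $S$ and a right action of $T$ that commute, and with maps $\langle-,-\rangle\colon X\times X\to S$ and $[-,-]\colon X\times X\to T$ satisfying
\begin{gather*}
\langle sx,y\rangle=s\langle x,y\rangle,\qquad \langle y,x\rangle=\langle x,y\rangle^{-1},\qquad \langle x,x\rangle x=x,\\
[x,yt]=[x,y]t,\qquad [y,x]=[x,y]^{-1},\qquad x[x,x]=x,\\
\langle x,y\rangle z=x[y,z].
\end{gather*}
Put $p(x)=\langle x,x\rangle$ and $q(x)=[x,x]$. The first line gives
\[
\langle x,sy\rangle=\langle x,y\rangle s^{-1}\quad\text{and}\quad\langle x,y\rangle p(y)=\langle x,y\rangle.
\]
So $p(x)$ is idempotent and $p$ is a support for the left action. Dually, $[xt,y]=t^{-1}[x,y]$ and $q$ is a support for the right action. The two resulting orders agree, by (2) of the next lemma and its dual. The identities in that lemma are essentially Steinberg's \cite[\S2]{Steinberg}. We include the proofs, since he assumes the inner products to be surjective.

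\begin{lemma}\label{lem:id}
Let $x,y\in X$, $t\in T$, $e\in\E(S)$ and $f\in\E(T)$. Then:
\begin{enumerate}
\item $\langle xt,y\rangle=\langle x,yt^{-1}\rangle$;
\item $p(xf)=\langle xf,x\rangle$, $\ xf=p(xf)x$, and $p(xtf)=p(xtft^{-1})$;
\item $p(xq(ey))=\langle x,y\rangle e\langle y,x\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\langle xt,y\rangle y=xt[y,y]=x[yt^{-1},y]=\langle x,yt^{-1}\rangle y$. Pairing with $y$ gives $\langle xt,y\rangle=\langle x,yt^{-1}\rangle p(y)\le\langle x,yt^{-1}\rangle$. For the opposite inequality, replace $(x,y,t)$ by $(y,x,t^{-1})$ and invert.

(2) By (1), $p(xt)=\langle xtt^{-1},x\rangle$ for every $t$. This gives the first and third identities. For the second, $\langle xf,x\rangle x=xfq(x)=xq(x)f=xf$.

(3) We have $x[ey,ey]=\langle x,ey\rangle ey=\langle x,y\rangle ey$, and the support of this element is $\langle x,y\rangle p(y)e\langle y,x\rangle=\langle x,y\rangle e\langle y,x\rangle$.
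\end{proof}

\begin{definition*}[\cite{LR}]
A subset of a biaction $X$ is \emph{compatible} if $p(x)y=p(y)x$ and $yq(x)=xq(y)$ for all its elements $x,y$. We call $X$ an \emph{$(S,T)$-equivalence bimodule} if compatible subsets have joins, both actions and both inner products preserve compatible joins in each variable, and the \emph{covering conditions}
\[
\V_{x\in X}p(x)=1,\qquad \V_{x\in X}q(x)=1
\]
hold in $S$ and $T$ respectively.
\end{definition*}

The definition is symmetric. The same set $X$ is a $(T,S)$-equivalence bimodule $X^*$ under the actions $t\cdot x=xt^{-1}$ and $x\cdot s=s^{-1}x$, with the two inner products exchanged. Clearly $X^{**}=X$.

\subsection{The Hom functor}

Let $X$ be an $(S,T)$-equivalence bimodule and $M$ an $S$-module. Define $H_X(M)$ to be the set of pairs $(f,\varphi)$, with $f\in\E(T)$ and $\varphi\colon X\to M$, such that
\[
\varphi(sx)=s\varphi(x)\quad\text{and}\quad p(\varphi(x))=p(xf).
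\]
Give $(f,\varphi)$ the support $f$, and put $t(f,\varphi)=(tft^{-1},\,x\mapsto\varphi(xt))$. By Lemma~\ref{lem:id}(2) this pair again belongs to $H_X(M)$, and
\begin{equation}\label{eq:res}
g(f,\varphi)=\bigl(gf,\ x\mapsto p(xg)\varphi(x)\bigr)\qquad\text{for }g\in\E(T).
\end{equation}
Taking $g=f$ shows that $H_X(M)$ is a supported action of $T$.

\begin{lemma}
$H_X(M)$ is a $T$-module. Composition with homomorphisms makes $H_X$ a functor $S\Mod\to T\Mod$.
\end{lemma}

\begin{proof}
Let $(f_i,\varphi_i)$ be a left compatible family and put $f=\V f_i$. By \eqref{eq:res}, the family $(\varphi_i(x))$ is left compatible for each $x$. By Lemma~\ref{lem:id}(2) and distributivity,
\[
p(xf)=\langle xf,x\rangle=\V\langle xf_i,x\rangle=\V p(\varphi_i(x)).
\]
Using \eqref{eq:res} again, an element $(f,\varphi)$ is a gluing of the family exactly when $\varphi(x)=\V\varphi_i(x)$ for all $x$. This formula does define an element of $H_X(M)$, so Lemma~\ref{lem:glue} applies. Functoriality is clear.
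\end{proof}

\begin{theorem}\label{thm:hom}
If $X$ is an $(S,T)$-equivalence bimodule, then $H_X$ is an equivalence of categories with quasi-inverse $H_{X^*}$.
\end{theorem}

\begin{proof}
By symmetry it suffices to find a natural isomorphism $\eta\colon M\to H_{X^*}H_X(M)$. An element of the target consists of an idempotent $e\in S$ and a $T$-equivariant map $X^*\to H_X(M)$ of the form $y\mapsto(q(ey),\Phi(-,y))$. By Lemma~\ref{lem:id}(3), it is therefore a pair $(e,\Phi)$ in which $\Phi\colon X\times X\to M$ satisfies
\[
\Phi(sx,y)=s\Phi(x,y),\quad \Phi(xt,y)=\Phi(x,yt^{-1}),\quad p(\Phi(x,y))=\langle x,y\rangle e\langle y,x\rangle.
\]
The action is $s(e,\Phi)=(ses^{-1},\,(x,y)\mapsto\Phi(x,s^{-1}y))$. Define
\[
\eta(m)=\bigl(p(m),\ (x,y)\mapsto\langle x,y\rangle m\bigr).
\]
The three conditions hold, the second by Lemma~\ref{lem:id}(1). The map $\eta$ is natural in $M$, and it is a homomorphism because $\langle x,s^{-1}y\rangle=\langle x,y\rangle s$. It is injective because $m=\V_z\langle z,z\rangle m$ by the covering condition. Its image is therefore a submodule.

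Let $\xi=(e,\Phi)$ and $z\in X$. Then $\Phi(z,z)$ has support $p(z)e$, and
\begin{equation}\label{eq:key}
\langle x,y\rangle\Phi(z,z)=\Phi(x[y,z],z)=\Phi(x,z[z,y])=\Phi(x,p(z)y).
\end{equation}
This says that $\eta(\Phi(z,z))=p(z)\xi$. Hence $\xi=\V_zp(z)\xi$ lies in the image of $\eta$.
\end{proof}

\section{Enlargements}

If $e$ is an idempotent of a pseudogroup $U$, then $eUe$ is a pseudogroup with the joins of $U$. Following \cite{LR}, we call $U$ a \emph{sup-enlargement} of $S=eUe$ if $S=SUS$ and $U=(USU)^\vee$. The first condition is automatic, and the second says that $U=(UeU)^\vee$. A \emph{joint sup-enlargement} of $S$ and $T$ is thus a pseudogroup $U$ with idempotents $e,f$ such that
\[
eUe\cong S,\qquad fUf\cong T,\qquad (UeU)^\vee=U=(UfU)^\vee.
\]

\subsection{From enlargements to bimodules}

The following construction is the one used in \cite{Steinberg,LR}.

\begin{proposition}\label{prop:corner}
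If $S$ and $T$ have a joint sup-enlargement, then an $(S,T)$-equivalence bimodule exists.
\end{proposition}

\begin{proof}
Let $X=eUf$, with the actions given by multiplication, $\langle x,y\rangle=xy^{-1}$ and $[x,y]=x^{-1}y$. The biaction axioms are identities of the inverse semigroup $U$. Order and compatibility in $X$ are those of $U$, and $X$ is closed under compatible joins in $U$. So the conditions on joins are inherited from $U$.

Write $e=\V u_ifv_i$ and put $x_i=eu_if\in X$. Each $u_ifv_i$ is an idempotent below $e$, so $u_ifv_i=\br(x_iv_i)\le p(x_i)$. This gives the first covering condition, and the second is symmetric.
\end{proof}

\subsection{Partial automorphisms}

For a module $M$, let $\I(M)$ be the set of isomorphisms between submodules of $M$. It is an inverse submonoid of the monoid of partial bijections of $M$, so its natural order is restriction of maps.

\begin{lemma}\label{lem:I}
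$\I(M)$ is a pseudogroup.
\end{lemma}

\begin{proof}
The union of a compatible family $(\theta_i)$ is an isomorphism between the invariant subsets $D=\bigcup\dom\theta_i$ and $\bigcup\im\theta_i$. By Lemma~\ref{lem:extend} it extends to some $\theta\in\I(M)$ with domain $\overline D$. By the uniqueness in that lemma, every upper bound of the family extends $\theta$. So $\theta=\V\theta_i$.

For $\psi\in\I(M)$ we have $\V\theta_i\psi\le\theta\psi$. By \eqref{eq:meet} the two sides have the same domain,
\[
\overline{\psi^{-1}(\im\psi\cap D)}=\psi^{-1}(\im\psi\cap\overline D),
\]
so they are equal. The other distributive law follows by inversion.
\end{proof}

\begin{lemma}\label{lem:transport}
An equivalence $F$ between categories of modules induces an order isomorphism between the submodules of $M$ and those of $F(M)$, and an isomorphism $\I(M)\cong\I(F(M))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:yoneda}(3), submodules are subobjects in the categorical sense, and elements of $\I(M)$ are isomorphism classes of spans of monomorphisms $M\leftarrow N\to M$. The pullback of two submodules is their intersection, so the product in $\I(M)$ is composition of spans by pullback. An equivalence preserves all of this.
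\end{proof}

\begin{lemma}\label{lem:WP}
$\I(L_S)\cong S$.
\end{lemma}

\begin{proof}
Let $\theta\in\I(L_S)$. Its domain is some $L_e$; put $m=\theta(e)$. We claim that $m\in S$. Suppose $a,b\in S$ lie below $m$. Then $a=\br(a)m$, so $a^{-1}\in Se$ and $a^{-1}m=\bd(a)$, and likewise for $b$. Hence
\[
\theta(\bd(b)a^{-1})=\bd(b)\bd(a)=\theta(\bd(a)b^{-1}).
\]
Since $\theta$ is injective, $a\bd(b)=b\bd(a)$. Thus $a$ and $b$ are right compatible, and they are left compatible because they have an upper bound. So $m$ is the join of a compatible subset of $S$, which proves the claim.

It follows that $\theta$ restricts on $L_e\cap S=Se$ to $a\mapsto am$, which is $\rho_{m^{-1}}$. Restriction to $S$ is therefore a semigroup homomorphism $\I(L_S)\to\{\rho_s\colon s\in S\}$. Each $\rho_s$ is an isomorphism between the invariant subsets $S\bd(s)$ and $S\br(s)$, so this homomorphism is bijective by Lemmas~\ref{lem:extend} and~\ref{lem:yoneda}(1). The Wagner--Preston theorem completes the proof.
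\end{proof}

\subsection{The main theorem}

It remains to see that an equivalence takes one regular module to a module that is locally isomorphic to the other.

\begin{lemma}\label{lem:cover}
Let $F\colon T\Mod\to S\Mod$ be an equivalence and put $P=F(L_T)$. Each of $L_S$ and $P$ is generated by those of its submodules that embed in the other.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:yoneda}(2), for any $T$-module $N$, no proper subobject of $N$ receives all the morphisms from subobjects of $L_T$ to $N$. This property passes through $F$. In particular, $L_S$ is generated by the images of the homomorphisms from submodules of $P$ to $L_S$. So the element $1\in S\subseteq L_S$ is a join
\[
1=\V e_i,\qquad e_i=\varphi_i(y_i),
\]
where $y_i$ lies in a submodule $P_i$ of $P$ and $\varphi_i\colon P_i\to L_S$ is a homomorphism. Being below $1$, each $e_i$ is an idempotent of $S$, and $p(y_i)=e_i$.

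Let $\sigma_i\colon L_{e_i}\to P_i$ be the homomorphism with $\sigma_i(e_i)=y_i$. Then $\varphi_i\sigma_i$ fixes $e_i$, so it is the inclusion of $L_{e_i}$ in $L_S$. Hence $\sigma_i$ embeds $L_{e_i}$ in $P$. The submodule generated by the $L_{e_i}$ contains $1$, and so is $L_S$.

The same argument for a quasi-inverse $F'$ shows that $L_T$ is generated by submodules that embed in $F'(L_S)$. Applying $F$ and Lemma~\ref{lem:transport} gives the assertion about $P$.
\end{proof}

We can now prove Theorems~\ref{B} and~\ref{C} together.

\begin{theorem}
For pseudogroups $S$ and $T$ the following are equivalent:
\begin{enumerate}
\item $S$ and $T$ are Morita equivalent;
\item $S$ and $T$ have a joint sup-enlargement;
\item an $(S,T)$-equivalence bimodule exists.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:corner} gives (2)$\Rightarrow$(3), and Theorem~\ref{thm:hom} gives (3)$\Rightarrow$(1).

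Assume (1), and let $P$ be as in Lemma~\ref{lem:cover}. By Lemma~\ref{lem:sum} we may regard $L_S$ and $P$ as submodules of a module $W$ that they generate. Let $U=\I(W)$, which is a pseudogroup by Lemma~\ref{lem:I}, and put $e=\ident_{L_S}$ and $f=\ident_P$. Lemmas~\ref{lem:transport} and~\ref{lem:WP} give
\[
eUe=\I(L_S)\cong S,\qquad fUf=\I(P)\cong\I(L_T)\cong T.
\]
By Lemma~\ref{lem:cover}, $W$ is generated by submodules $K_i$ that admit isomorphisms $u_i$ onto submodules of $P$. Each $u_i$ belongs to $U$, and
\[
\ident_W=\V\ident_{K_i}=\V u_i^{-1}fu_i.
\]
Multiplying by an arbitrary element of $U$ shows that $U=(UfU)^\vee$. Exchanging the roles of $P$ and $L_S$ gives $U=(UeU)^\vee$. This proves (2).
\end{proof}

\end{document}
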